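\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openq}{Open Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cst}{$\mathsf{CST}$\xspace}
\newcommand{\dst}{$\mathsf{DST}$\xspace}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\mst}{mst}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\HYP}{HYP}

\title{Continuous Steiner Tree in $\ell_p$-metrics Is Strictly Easier\\ than Steiner Tree in Graphs, at Every Bounded Spread}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
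The Continuous Steiner Tree problem (\cst) in high-dimensional Euclidean space is APX-hard, and it is no harder to approximate than the Discrete Steiner Tree problem (\dst) in general metrics. We ask whether it is strictly easier. Neither approximation threshold is known, and the known bounds are far too weak to compare them.

We compare the thresholds without determining either. The \emph{spread} of an instance is the average edge length of a minimum spanning tree of the terminals, divided by the shortest edge length. For every $1<p<\infty$ we find $\delta>0$ such that, for every $\rho\ge1$, the following holds unless $\mathsf P=\mathsf{NP}$. Any $\alpha$-approximation algorithm for \dst on instances of spread at most $\rho$ yields an algorithm with ratio $1+(1-\delta/\rho)(\alpha-1)$ for \cst in the $\ell_p$-metric on instances of spread at most $\rho$, in all dimensions. So the two thresholds differ at every bounded spread. The gain tends to zero with $1/\rho$, and the case of unbounded spread remains open.

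The proof is a reduction that enlarges the approximation gap. It turns a point set into a graph in which the same amount has, in effect, been subtracted from the cost of every solution. This is possible because, in a smooth norm, deleting branches at a Steiner point of an optimal tree always leaves that point out of equilibrium.
\end{abstract}

\section{Introduction}

A Steiner tree connects a given set of \emph{terminals} in a metric space and may use further vertices, called \emph{Steiner points}. In the Discrete Steiner Tree problem (\dst) the available Steiner points are listed in the input. In general metrics this is the Steiner tree problem in weighted graphs. In the Continuous Steiner Tree problem (\cst) in the $\ell_p$-metric, the terminals lie in $\mathbb R^d$ and every point of $\mathbb R^d$ is available. Both problems ask for a shortest Steiner tree. Throughout, $d$ is part of the input.

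\paragraph{General Metrics.}
The ratio $\ln4+\varepsilon$ of Byrka, Grandoni, Rothvo{\ss}, and Sanit\`a \cite{BGRS} stood for sixteen years. It was recently improved by Hajiaghayi and Hajiaghayi \cite{HH}, and by Li, Zeng, Zhang, and Zhang \cite{LZZZ}. The latter prove the ratio $1.287488+\varepsilon$ and report a computer-assisted analysis giving $1.27913+\varepsilon$. They also show that it suffices, up to an arbitrarily small loss, to solve instances in which all edges of a minimum spanning tree of the terminals have comparable lengths. The NP-hardness factor of Chleb\'ik and Chleb\'ikov\'a \cite{CC} is $96/95$.

\paragraph{Geometric Metrics.}
In fixed dimension \cst has an approximation scheme \cite{Arora,Mitchell}. In high dimension it is APX-hard for $p=1$ by Trevisan \cite{Trevisan}, for $p=\infty$ by Fleischmann, Gavva, and Karthik C.\,S.\ \cite{FGK}, and for $p=2$ by Bartlmae \cite{Bartlmae}.

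The paper \cite{FGK} also takes up the relative difficulty of the two problems. It shows that an $\alpha$-approximation for \dst gives an $(\alpha+\varepsilon)$-approximation for \cst. To our knowledge, the best published guarantees for high-dimensional \cst come from this reduction, which discards the geometry. One would like to know whether anything is lost by doing so.

\begin{openq}\label{q:main}
Is high-dimensional \cst in the Euclidean metric, or in another $\ell_p$-metric, strictly easier to approximate than \dst in general metrics?
\end{openq}

The usual way to settle such a question is to design a geometric algorithm whose ratio lies below the hardness factor for general metrics. For $k$-means, the Euclidean ratio $3+\ln2+\varepsilon$ of \cite{Anand} is below the general hardness factor $1+8/e$. For Steiner tree, this route would require closing nearly the whole gap between $96/95$ and $1.28$.

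\subsection{Our results}

We answer Open Question~\ref{q:main} affirmatively at every bounded spread. For a set $P$ of $n\ge2$ terminals, let $\sep(P)$ be the least distance between two of them, and let $\mst(P)$ be the length of their minimum spanning tree. The \emph{spread} of the instance is
\[
\frac{\mst(P)}{(n-1)\sep(P)}\ \ge 1 .
\]
In a graph these quantities refer to shortest-path distances. Bounded spread does not restrict the diameter or the dimension. The hard instances constructed in \cite{FGK} for $\ell_p$-metrics have bounded spread.

\begin{theorem}\label{thm:main}
Fix a rational $p\in(1,\infty)$ and $\alpha_0>1$. There is $\delta=\delta(p,\alpha_0)>0$ such that the following holds for all constants $\alpha\ge\alpha_0$ and $\rho\ge1$. If \dst in general metrics has a polynomial-time $\alpha$-approximation on instances of spread at most $\rho$, then \cst in the $\ell_p$-metric has a polynomial-time approximation with ratio
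\[
1+\Bigl(1-\frac\delta\rho\Bigr)(\alpha-1)
\]
on instances of spread at most $\rho$. The reduction is deterministic and calls the \dst algorithm a constant number of times.
\end{theorem}

Let $\alpha_{\mathrm G}(\rho)$ and $\alpha_p(\rho)$ be the infima of the polynomial-time approximation ratios for these two problems at spread at most $\rho$. By \cite[Lemma~1.2]{LZZZ}, $\alpha_{\mathrm G}(\rho)$ tends to the threshold of unrestricted \dst as $\rho\to\infty$.

The vertex cover instances of \cite[Appendix~A.2]{FGK} have terminals $\mathbf 0$ and $\mathbf e_u+\mathbf e_v$ in the $\ell_1$-metric, so they have spread $1$. They show that $\alpha_{\mathrm G}(\rho)\ge1.004$ for every $\rho$, unless $\mathsf P=\mathsf{NP}$. Taking $\alpha_0=1.004$ and letting $\alpha$ decrease to $\alpha_{\mathrm G}(\rho)$ gives the separation.

\begin{corollary}\label{cor:sep}
Suppose $\mathsf P\ne\mathsf{NP}$. For every rational $p\in(1,\infty)$ there is $\delta_p>0$ such that, for all $\rho\ge1$,
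\[
\alpha_p(\rho)-1\ \le\ \Bigl(1-\frac{\delta_p}{\rho}\Bigr)\bigl(\alpha_{\mathrm G}(\rho)-1\bigr).
\]
In particular, $\alpha_p(\rho)<\alpha_{\mathrm G}(\rho)$.
\end{corollary}

On these instances we therefore improve on the ratio of \cite{LZZZ}, and on every ratio that may later be proved for graphs. In the other direction, any hardness factor for bounded-spread \cst in these metrics gives a strictly larger factor for graphs. We know of no earlier separation of this kind for Steiner tree.

The method also gives an unconditional statement about the hypergraphic linear program, which is defined in Section~\ref{sec:lp}.

\begin{theorem}\label{thm:lp}
Let $\gamma$ be the integrality gap of the hypergraphic relaxation over all graphs. For every $p\in(1,\infty)$ there is $\delta_p>0$ such that its gap on $\ell_p$ instances of \cst with spread at most $\rho$ is at most $1+(1-\delta_p/\rho)(\gamma-1)$.
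\end{theorem}

\paragraph{What Remains Open.}
We fall short of a full answer to Open Question~\ref{q:main}. Our gain vanishes as $\rho\to\infty$, so the unrestricted thresholds could still coincide. Corollary~\ref{cor:sep} shows that this can happen only if no class of bounded spread attains the threshold of \cst. The constant $\delta$ is effective but very small. The proof does not cover $p\in\{1,\infty\}$, or \dst in $\ell_p$-metrics.

\subsection{Our Techniques}

\paragraph{Subtracting a Constant from Every Solution.}
Splitting a Steiner tree at its terminals gives its \emph{full components}. If their terminal sets are $S_1,S_2,\dots$, then
\begin{equation}\label{eq:rank}
\sum_j(|S_j|-1)=n-1 .
\end{equation}
So a discount of $\theta(|S|-1)$ on each component $S$ lowers the cost of every solution by $\theta(n-1)$. An $\alpha$-approximation for the discounted costs has true cost at most $\alpha\OPT-(\alpha-1)\theta(n-1)$. This step is in the spirit of the local ratio method \cite{BE}.

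The difficulty is to realize the discounted costs by a graph. We can take an optimal tree on a terminal set $K$, shorten each leaf edge by $\theta$, and spread an extra length $\theta$ over the whole tree. The complete tree then has the right cost. However, a graph algorithm may use just the subtree on some $S\subsetneq K$, and that subtree may receive almost $\theta$ too much discount. In a general metric nothing compensates for this.

\paragraph{Smoothness Pays for the Excess Discount.}
In $\ell_p$ we may move the Steiner points of the subtree. Each edge pulls on its endpoint with a unit vector of the dual space. In an optimal tree, every subset of the forces at a vertex has a sum of norm at most one. This is the collapsing condition of Lawlor and Morgan \cite{LM}, which Swanepoel \cite{Swanepoel} used to bound vertex degrees in $\ell_p$. Together with uniform convexity of the dual, it implies that no nonempty proper subset of the forces is close to balanced. So a proper subtree can be shortened, and the saving covers the excess discount.

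The saving is proportional to the lengths of nearby edges, which may be tiny. We choose a scale at which the optimal tree has few edges, contract the much shorter edges, and pay a surcharge at the few places where this fails.

\paragraph{Keeping the Spread.}
Discounting all edges equally can increase the spread. A last transformation restores the least distance between terminals without changing the optimum. Theorem~\ref{thm:main} thus compares the two problems under the same restriction, and the gain comes from the geometry.

\subsection{Organization of the Paper}
Section~\ref{sec:prelim} collects notation and facts about smooth norms. Section~\ref{sec:structure} proves the structure theorem for optimal trees. Section~\ref{sec:reduction} gives the reduction and proves Theorem~\ref{thm:main}. Section~\ref{sec:lp} proves Theorem~\ref{thm:lp}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{$\ell_p$-metrics.}
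Fix $p\in(1,\infty)$ and let $X=(\mathbb R^d,\norm\cdot_p)$. We write $\norm\cdot$ for the norms of both $X$ and its dual $X^*$. A functional $\varphi\in X^*$ \emph{norms} $a\in X$ if $\norm\varphi=1$ and $\varphi(a)=\norm a$. The only geometric property we use is uniform smoothness:
\begin{equation}\label{eq:smooth}
\norm{a+h}+\norm{a-h}\le2\norm a+2\norm h\,\omega\bigl(\norm h/\norm a\bigr)\qquad(a\ne0).
\end{equation}
Here $\omega(t)=t^{p-1}/p$ for $p\le2$ and $\omega(t)=(p-1)t/2$ for $p\ge2$; see \cite{BCL}. The function $\omega$ is increasing, tends to $0$ at $0$, and does not depend on $d$. Fix a rational $c\in(0,1/2]$, an integer $D$, and a rational $\tau\in(0,1]$ with
\begin{equation}\label{eq:const}
\omega(2c)\le\frac18,\qquad D=\lceil3/c\rceil\ge6,\qquad 2(D+1)\,\omega(2\tau)\le\frac c4 .
\end{equation}

\begin{lemma}\label{lem:smooth}
\begin{enumerate}
\item[(a)] If $\varphi$ norms $a\ne0$, then $\norm{a-h}\le\norm a-\varphi(h)+2\norm h\,\omega(\norm h/\norm a)$ for all $h$.
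\item[(b)] If $\psi,\varphi\in X^*$ satisfy $\norm\psi\le3$ and $\norm\varphi=1$, then $\max\{\norm{\psi+\varphi},\norm{\psi-\varphi}\}\ge\norm\psi+c$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), combine \eqref{eq:smooth} with $\norm{a+h}\ge\norm a+\varphi(h)$.

For (b), let $M$ be the maximum and put $t=2c$. Choose unit vectors $u,v$ with $\psi(u)=\norm\psi$ and $\varphi(v)=1$. By \eqref{eq:smooth},
\[
2\norm\psi+2t=(\psi+\varphi)(u+tv)+(\psi-\varphi)(u-tv)\le2M(1+t/8).
\]
Since $\norm\psi+t\le4$, we get $M\ge(\norm\psi+t)(1-t/8)\ge\norm\psi+t/2$.
\end{proof}

\paragraph{Steiner trees.}
We write $\len$ for length in $X$, and $\St(S)$ for the length of an optimal Steiner tree of a finite set $S\subset X$ with $|S|\ge2$. We always take an optimal tree to have edges of positive length and Steiner points of degree at least $3$. It then has at most $2|S|-3$ edges. The open balls of radius $\sep(S)/2$ around the terminals are disjoint, so
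\begin{equation}\label{eq:balls}
\St(S)\ge|S|\sep(S)/2 .
\end{equation}

We write $\wt$ for edge weights in an abstract graph. For a tree $G$ and a set $S$ of its vertices, $G[S]$ is the smallest subtree containing $S$. We use the theorem of Borchers and Du in the special case of a tree metric.

\begin{theorem}[\cite{BD}]\label{thm:bd}
Let $G$ be a tree with nonnegative weights and let $k\ge2$. There are sets $S_1,\dots,S_q$ of leaves, each of size between $2$ and $k$, that form a connected hypergraph on all the leaves and satisfy
\[
\sum_j\wt(G[S_j])\le\Bigl(1+\frac1{\lfloor\log_2k\rfloor}\Bigr)\wt(G).
\]
\end{theorem}

\section{Structure of Optimal Steiner Trees in $\ell_p$-metrics}\label{sec:structure}

The next definition describes a discounted component, none of whose subtrees is discounted too much.

\begin{definition}[Safe gadget]\label{def:safe}
A \emph{gadget} on a set $K\subset X$ with $|K|\ge2$ is an abstract tree $G$ with nonnegative weights whose leaves are the points of $K$. It is \emph{$\theta$-safe} if it has the following properties.
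\begin{enumerate}
\item[(P1)] \emph{Whole gadget:} $\wt(G)\ge\St(K)-\theta(|K|-1)$.
\item[(P2)] \emph{Proper subtrees:} $\wt(G[S])\ge\St(S)-\theta(|S|-2)$ for all $S\subsetneq K$ with $|S|\ge2$.
\item[(P3)] \emph{Leaf edges:} every edge incident to a leaf has weight at least $5\theta$.
\end{enumerate}
A family of gadgets \emph{spans} a set $P$ if their leaf sets form a connected hypergraph with vertex set $P$.
\end{definition}

If $G$ is $\theta$-safe, then so is $G[S]$ for every set $S$ of at least two leaves. Safety is also preserved when we suppress a vertex of degree two and add the weights of its edges.

The main result of this section says that safe gadgets can collect almost the entire discount.

\begin{theorem}\label{thm:structure}
For every rational $\beta\in(0,1]$ there are rationals $\theta_1,\dots,\theta_I\in(0,1/16]$, depending only on $p$ and $\beta$, with the following property. Let $P\subset X$ have $n\ge2$ points and $\sep(P)\ge1/2$. Then for each $i$ there is a family of $\theta_i$-safe gadgets spanning $P$, of total weight $W_i$, such that
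\[
\frac1I\sum_{i=1}^I\frac{W_i-\St(P)}{\theta_i}\ \le\ -(1-\beta)(n-1).
\]
In particular, $W_i\le\St(P)-(1-\beta)\theta_i(n-1)$ for some $i$.
\end{theorem}

For the rest of the section, fix $P$ and an optimal Steiner tree $T$ of $P$.

\subsection{Forces at a Cluster of Vertices}

Call a family of unit functionals $\varphi_1,\dots,\varphi_m$ \emph{collapsing} if $\norm{\sum_{j\in J}\varphi_j}\le1+c/2$ for every $J\subseteq[m]$.

\begin{lemma}\label{lem:collapse}
A collapsing family has $m\le D$ members. Moreover, $\norm{\sum_{j\in J}\varphi_j}\ge c/2$ for every nonempty $J\subsetneq[m]$.
\end{lemma}
\begin{proof}
A signed sum of distinct members is a difference of two subset sums, so its norm is at most $2+c\le3$. By Lemma~\ref{lem:smooth}(b) we can choose the signs one at a time so that each new term increases the norm by at least $c$. Hence $mc\le3$, and $m\le D$.

For the second claim, take $j\in J$ and $l\notin J$. Since $\norm{\varphi_l+\varphi_j}\le1+c/2$, Lemma~\ref{lem:smooth}(b) gives $\norm{\varphi_l-\varphi_j}\ge1+c$. Now write
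\[
\varphi_l-\varphi_j=\sum_{i\in(J\setminus\{j\})\cup\{l\}}\varphi_i\ -\ \sum_{i\in J}\varphi_i .
\]
The first sum has norm at most $1+c/2$, so the second has norm at least $c/2$.
\end{proof}

We need a form of the collapsing condition that tolerates small displacements of the vertices.

\begin{lemma}\label{lem:local}
Let $\lambda>0$ and $0\le b\le c\tau\lambda/(20(D+1))$. Let $U$ be the vertex set of a subtree of $T$, all within distance $b$ of some $w\in U$. Let $u_jy_j$, $j\in[m]$, be distinct edges of $T$ with $u_j\in U$ and $y_j\notin U$. Let $a_j\in X$ satisfy
\[
\norm{a_j}\ge\lambda/2\qquad\text{and}\qquad\norm{a_j-(y_j-u_j)}\le2b,
\]
and let $\varphi_j$ norm $a_j$. Then $m\le D$, and $\varphi_1,\dots,\varphi_m$ is collapsing.
\end{lemma}
\begin{proof}
First assume $m\le D+1$, and suppose that $\norm{\sum_{j\in J}\varphi_j}>1+c/2$ for some $J$. Choose $h$ with $\norm h=\tau\lambda$ and $\sum_{j\in J}\varphi_j(h)>(1+c/2)\tau\lambda$. Delete the edges $u_jy_j$ for $j\in J$. Add a Steiner point at $w+h$, and join it to $w$ and to each $y_j$ with $j\in J$. Since $U$ stays connected, the result is a Steiner tree of $P$.

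By Lemma~\ref{lem:smooth}(a),
\[
\norm{y_j-w-h}\le\norm{a_j-h}+3b\le\norm{y_j-u_j}+5b-\varphi_j(h)+2\tau\lambda\,\omega(2\tau).
\]
So the change in length is strictly less than
\[
\tau\lambda-(1+c/2)\tau\lambda+5(D+1)b+2(D+1)\tau\lambda\,\omega(2\tau).
\]
By \eqref{eq:const} and the bound on $b$, each of the last two terms is at most $c\tau\lambda/4$. The change is therefore negative, which contradicts the optimality of $T$.

Thus the family is collapsing whenever $m\le D+1$. If $m>D$, any $D+1$ members would form a collapsing family, contrary to Lemma~\ref{lem:collapse}.
\end{proof}

Apply the lemma to a single vertex, with $b=0$ and with $\lambda$ the least edge length of $T$. It shows that $T$ has maximum degree at most $D$.

\subsection{Choosing a Scale}

Set
\[
N=2D+4,\qquad \eta=\frac{\beta c\tau}{24(D+1)^2N},\qquad I=\Bigl\lceil\frac{48ND}\beta\Bigr\rceil,\qquad \theta_i=\frac{c\tau}8\,\eta^{\,i-1}.
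\]
Let $m_i$ be the number of edges of $T$ with length in $[\eta^i,\eta^{i-1})$. These intervals are disjoint, so
\begin{equation}\label{eq:medium}
\sum_{i=1}^Im_i\le2(n-1).
\end{equation}

Fix $i$ and write
\[
\lambda=\eta^{i-1},\qquad \theta=\theta_i\le\frac\lambda{16},\qquad b=(D+1)N\eta\lambda=\frac{\beta\theta}{3(D+1)} .
\]
These $\lambda$ and $b$ satisfy the hypothesis of Lemma~\ref{lem:local}.

An edge of $T$ is \emph{long} if its length is at least $\lambda$, \emph{short} if its length is less than $\eta\lambda$, and \emph{medium} otherwise. There are $m_i$ medium edges. A subtree made of short edges, with at most $(D+1)N$ vertices, has diameter at most $b<1/2$. It therefore contains at most one terminal. By Lemma~\ref{lem:local}, at most $D$ long edges leave it.

A \emph{knot} is a connected component of the forest consisting of all vertices and all short edges of $T$. A knot is \emph{regular} if it has fewer than $N$ vertices and no medium edge leaves it. All other knots, and their vertices, are \emph{irregular}.

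\begin{lemma}\label{lem:irregular}
There are at most $2Nm_i$ irregular vertices.
\end{lemma}
\begin{proof}
A medium edge leaves exactly two knots. So it suffices to show that an irregular knot has at most $N$ vertices per medium edge leaving it. This is clear if it has fewer than $N$ vertices.

Otherwise, partition the knot into subtrees as follows. Root it. Repeatedly remove a deepest vertex that has at least $N$ remaining descendants, counting itself, together with those descendants. Each removed part has at most $1+D(N-1)$ vertices. Fewer than $N$ vertices remain at the end, and we merge them into an adjacent part. This gives $q$ subtrees with sizes $n_1,\dots,n_q\in[N,(D+1)N]$.

All but at most one vertex of the $j$th part are Steiner points. Hence at least
\[
3(n_j-1)+1-2(n_j-1)=n_j
\]
edges leave that part, and at most $D$ of them are long. Exactly $q-1$ short edges run between parts, and each is counted twice. The number of medium edges leaving the knot is thus at least $\sum_j(n_j-D-2)\ge\frac12\sum_jn_j$.
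\end{proof}

Form a tree $T^\circ$ by contracting each regular knot to one vertex, which we call \emph{regular}. Place it at the terminal of the knot if there is one, and at any vertex of the knot otherwise. Irregular vertices stay where they are.

Every vertex moves by at most $b$, so each surviving edge vector changes by at most $2b$. Consequently
\begin{equation}\label{eq:contract}
\len(T^\circ)\le\St(P)+4b(n-1)\le\St(P)+\tfrac12\beta\theta(n-1).
\end{equation}
Every edge at a regular vertex comes from a long edge, so it has length at least $\lambda-2b\ge\lambda/2$.

\begin{lemma}\label{lem:gain}
Let $w$ be a regular vertex of $T^\circ$, and let $J$ be a nonempty proper subset of its neighbors. There is $h\in X$ with
\[
\sum_{y\in J}\norm{y-w-h}\le\sum_{y\in J}\norm{y-w}-2\theta .
\]
\end{lemma}
\begin{proof}
For each neighbor $y$ of $w$ in $T^\circ$, let $\varphi_y$ norm $y-w$. Apply Lemma~\ref{lem:local} to the knot of $w$, using the vectors $y-w$ as the $a_j$. The $\varphi_y$ form a collapsing family with at most $D$ members.

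By Lemma~\ref{lem:collapse}, there is $h$ with $\norm h=\tau\lambda$ and $\sum_{y\in J}\varphi_y(h)\ge c\tau\lambda/2$. By Lemma~\ref{lem:smooth}(a) and \eqref{eq:const}, the sum of distances decreases by at least
\[
\frac{c\tau\lambda}2-2D\tau\lambda\,\omega(2\tau)\ge\frac{c\tau\lambda}4=2\theta .\qedhere
\]
\end{proof}

\subsection{From Optimal Trees to Safe Gadgets}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Split $T^\circ$ at its terminals into full components. For an edge $e$, let $t(e)$ count its terminal endpoints and let $r(e)$ count its irregular endpoints. Turn each full component $C$ into a gadget by setting
\[
\wt(e)=\Bigl(1+\frac\theta{\len(C)}\Bigr)\len(e)-\theta\,t(e)+6\theta\,r(e).
\]
These gadgets span $P$. For a set $S$ of at least two leaves of $C$,
\begin{equation}\label{eq:weight}
\wt(C[S])=\len(C[S])-\theta|S|+\theta\,\frac{\len(C[S])}{\len(C)}+6\theta\sum_{e\in C[S]}r(e).
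\end{equation}

\emph{Nonnegativity and (P3).} An edge with $t(e)=0$ has nonnegative weight. If $t(e)\ge1$ and every terminal endpoint is irregular, then $r(e)\ge t(e)$, so $\wt(e)\ge5\theta$. In the remaining case $e$ has a regular endpoint, and $\wt(e)\ge\lambda/2-2\theta\ge5\theta$.

\emph{(P1).} Let $S$ be the set of all leaves of $C$ in \eqref{eq:weight}, and use $\len(C)\ge\St(S)$.

\emph{(P2).} Let $S$ be a proper subset of the leaves. If $C[S]$ contains an irregular vertex, the last term of \eqref{eq:weight} is at least $6\theta$, and (P2) follows from $\len(C[S])\ge\St(S)$.

Otherwise all vertices of $C[S]$ are regular. Some vertex $w$ of $C[S]$ is incident to an edge of $C$ outside $C[S]$. This vertex is not a leaf of $C$, so it is a Steiner point. Its neighbors in $C[S]$ form a nonempty proper subset of its neighbors in $T^\circ$. Moving $w$ as in Lemma~\ref{lem:gain} shows that $\St(S)\le\len(C[S])-2\theta$. Now \eqref{eq:weight} gives (P2).

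\emph{Total weight.} By Lemma~\ref{lem:irregular} and the degree bound, $\sum_er(e)\le2NDm_i$. Sum \eqref{eq:weight} over the full components, and use \eqref{eq:rank} and \eqref{eq:contract}. This gives
\[
\frac{W_i-\St(P)}{\theta_i}\le-(n-1)+\tfrac12\beta(n-1)+12NDm_i .
\]
By \eqref{eq:medium}, the average of the last term over $i$ is at most $24ND(n-1)/I\le\frac12\beta(n-1)$.
\end{proof}

\section{A Gap-Amplifying Reduction from \cst to \dst}\label{sec:reduction}

Throughout this section $p$ is rational. The terminals have rational coordinates.

\begin{theorem}\label{thm:reduction}
Fix rationals $\beta\in(0,1]$ and $\varepsilon\in(0,1/6]$, and let $\theta_1,\dots,\theta_I$ be as in Theorem~\ref{thm:structure}. Let $P\subset X$ have $n\ge3$ points, scaled so that $1-2\varepsilon\le\sep(P)\le1-\varepsilon$. There are weighted graphs $H'_1,\dots,H'_I$ with terminal set $P$ and the following guarantees.
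\begin{description}
\item[Completeness:] For some $i$, we have $\OPT(H'_i)\le(1+6\varepsilon)\St(P)-(1-\beta)\theta_i(n-1)$.
\item[Soundness:] For every $i$, a Steiner tree of weight $W$ in $H'_i$ can be converted into a Steiner tree of $P$ in $X$ of length at most $W+\theta_i(n-1)$.
\item[Spread:] The spread of each $H'_i$ is at most the spread of $P$.
\item[Run Time:] The construction and the conversion take polynomial time.
\end{description}
\end{theorem}

We first build graphs $H_i$ that have all these properties except the one on spread.

\subsection{The Graph of Gadgets}

Let $k=2^{\lceil1/\varepsilon\rceil}$. For every $S\subseteq P$ with $2\le|S|\le k$, compute a Steiner tree of $S$ in $X$ and a rational upper bound $s(S)\le(1+\varepsilon)\St(S)$ on its length. There are constantly many topologies. For each one, the length is a convex Lipschitz function of the Steiner points, which may be confined to the bounding box of $S$. So the ellipsoid method does this in polynomial time \cite{GLS}.

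For each pair $S=\{u,v\}$, replace $s(S)$ by $\max\{1,s(S)\}$. The bounds on $\sep(P)$ then give
\begin{equation}\label{eq:s}
\St(S)\le s(S)\le(1+3\varepsilon)\St(S)\quad\text{for all }S,\qquad 1\le s(\{u,v\})\le\frac{\norm{u-v}}{\sep(P)} .
\end{equation}

Fix $i$ and put $\theta=\theta_i$. Call a gadget \emph{certified} if it satisfies (P1)--(P3) with $s$ in place of $\St$. For each $K\subseteq P$ with $2\le|K|\le k$, find a certified gadget $G_K$ on $K$ of least weight. To do so, enumerate the trees with leaf set $K$ and no vertex of degree two. For each tree, the weights solve a linear program of constant size.

For a pair, the gadget is one edge of weight $s(\{u,v\})-\theta\ge15\theta$. We replace it with two paths $u,x_{uv},v$ and $v,x_{vu},u$, each edge having half that weight. Each path is again a certified gadget.

Let $H=H_i$ be the union of all these gadgets, with only the terminals shared. Every edge of $H$ at a terminal has weight at least $5\theta$ and leads to a nonterminal.

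\paragraph{Completeness.}
By Theorem~\ref{thm:structure}, for some $i$ there is a spanning family of $\theta$-safe gadgets of total weight at most $\St(P)-(1-\beta)\theta(n-1)$. Apply Theorem~\ref{thm:bd} to each member. We obtain a spanning family of $\theta$-safe gadgets with at most $k$ leaves each, and the weight grows by a factor of at most $1+\varepsilon$.

By \eqref{eq:balls} and $\theta\le1/16$, we have $\theta|S|\le\St(S)/4$. Hence $\wt(G[S])\ge\frac34\St(S)$ in any $\theta$-safe gadget $G$. Multiplying all weights by $1+4\varepsilon$ therefore adds at least $3\varepsilon\St(S)$ to each $\wt(G[S])$. By \eqref{eq:s}, the gadgets become certified.

The gadgets $G_K$ on the same leaf sets weigh no more, and together they connect $P$ in $H$. Since $(1+\varepsilon)(1+4\varepsilon)\le1+6\varepsilon$, we obtain
\[
\OPT(H)\le(1+6\varepsilon)\St(P)-(1-\beta)\theta(n-1).
\]

\paragraph{Soundness.}
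Take a Steiner tree of weight $W$ in $H$, and prune its nonterminal leaves. Gadgets share only terminals, so each full component has the form $G[S]$ for one gadget $G$. By certification, it weighs at least $s(S)-\theta(|S|-1)$.

Replace each full component by the tree in $X$ computed for its terminal set $S$. The union connects $P$. By \eqref{eq:rank}, its length is at most $W+\theta(n-1)$.

\subsection{Restoring the Spread}

Obtain $H'=H'_i$ from $H$ in two steps.
\begin{enumerate}
\item For each terminal $u$ and each set $F$ of two or three edges of $H$ at $u$, add a vertex $z$, called a \emph{hub} of $u$. Join $z$ to $u$ by a \emph{stem} of weight $|F|\theta$. For each edge $ux\in F$, join $z$ to $x$ by a \emph{spoke} of weight $\wt(ux)-\theta$, where $\wt(ux)$ is the weight in $H$.
\item For each ordered pair $(u,v)$ of terminals, add a surcharge $\theta$ to the original edge $ux_{uv}$.
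\end{enumerate}
The graph $H'$ has polynomial size. The next lemma transfers completeness and soundness from $H$ to $H'$.

\begin{lemma}\label{lem:hubs}
We have $\OPT(H')\le\OPT(H)$. Conversely, a Steiner tree in $H'$ can be converted in polynomial time into a Steiner tree in $H$ of no greater weight.
\end{lemma}
\begin{proof}
Take an optimal tree in $H$ whose leaves are all terminals. Suppose it uses a two-edge gadget between $u$ and $v$. As $n\ge3$, one of these terminals, say $u$, has degree at least two in the tree. We may assume that the tree uses the path through $x_{uv}$.

At every terminal of degree at least two, partition the tree edges into sets $F$ of size two or three. Replace each $F$ by its hub, stem, and spokes. This preserves the weight, and no surcharged edge remains in use.

Conversely, take a tree in $H'$ and drop the surcharges. Eliminate its hubs one at a time. Identify the hub $z$ with its terminal $u$, and replace the spokes at $z$ by the corresponding edges of $H$. This adds at most $|F|\theta\le3\theta$.

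If the stem was in the tree, it disappears and saves $|F|\theta$. Otherwise the identification creates exactly one cycle, possibly a pair of parallel edges. That cycle contains a former spoke, which now weighs at least $5\theta$, and we delete it. In both cases we again have a tree, and its weight has not increased.
\end{proof}

\begin{lemma}\label{lem:spread}
For distinct terminals $u,v$, we have $1\le\operatorname{dist}_{H'}(u,v)\le\norm{u-v}/\sep(P)$.
\end{lemma}
\begin{proof}
The path $u,x_{uv},v$ has weight $s(\{u,v\})$ in $H'$. This gives the upper bound, by \eqref{eq:s}.

For the lower bound, it suffices to consider a simple path between distinct terminals that has no terminal in its interior. Only its first and last edges can be stems. Remove these stems and cut the path at its hubs. Each resulting segment runs through a single gadget, and each of its ends is a terminal or a hub.

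If the two ends belong to the same terminal, the segment has two end edges of weight at least $4\theta$ each. If they belong to different terminals, the corresponding path in $H$ weighs at least $1-\theta$, so the segment weighs at least $1-3\theta\ge8\theta$. At least one segment is of the second kind. Hence a path with two or more segments weighs at least $1$.

Suppose there is just one segment. Each hub at one of its ends saves $\theta$ on a spoke and costs at least $2\theta$ for the stem. So if a hub is used, the path weighs at least $(1-\theta)+\theta=1$.

If no hub is used, the path lies in one gadget. When that gadget has at least three leaves, the certified form of (P2) and \eqref{eq:s} give weight at least $1$. When it has two leaves, the path contains a surcharged edge and again weighs at least $1$.
\end{proof}

In $H'$ the terminals are thus at distance at least $1$, and they have a spanning tree of length at most $\mst(P)/\sep(P)$. So the spread of $H'$ is at most that of $P$. This completes the proof of Theorem~\ref{thm:reduction}.

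\subsection{Proof of Theorem~\ref{thm:main}}

Choose a rational $\beta$ with $0<\beta\le(\alpha_0-1)/(2\alpha_0)$. Then
\[
\alpha(1-\beta)-1\ge\frac{\alpha-1}2\qquad\text{for all }\alpha\ge\alpha_0 .
\]
Put $\delta=\frac14\min_i\theta_i$, which depends only on $p$ and $\alpha_0$. Choose a rational $\varepsilon\in(0,1/6]$ with $6\alpha\varepsilon\le(\alpha-1)\delta/\rho$.

Let $P$ have spread at most $\rho$. The case $n\le2$ is trivial. Otherwise scale $P$ by a rational factor as required by Theorem~\ref{thm:reduction}. Every $H'_i$ has spread at most $\rho$, so we may run the given algorithm on each of them. Convert the outputs into trees in $X$. Return the one with the least upper bound $W+\theta_i(n-1)$ on its length.

For the index $i$ given by completeness, this bound is at most
\[
\alpha(1+6\varepsilon)\St(P)-\bigl(\alpha(1-\beta)-1\bigr)\theta_i(n-1)
\ \le\ \alpha(1+6\varepsilon)\St(P)-2\delta(\alpha-1)(n-1).
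\]
Since $\sep(P)\le1$, we have $n-1\ge\mst(P)/\rho\ge\St(P)/\rho$. The approximation ratio is therefore at most
\[
\alpha+6\alpha\varepsilon-\frac{2\delta(\alpha-1)}\rho\ \le\ 1+\Bigl(1-\frac\delta\rho\Bigr)(\alpha-1).\tag*{$\square$}
\]

\section{Integrality Gaps}\label{sec:lp}

The hypergraphic relaxation has a variable $x_K\ge0$ for each $K\subseteq P$ with $|K|\ge2$. Its value $\HYP$ is the minimum of $\sum_K\St(K)x_K$ subject to
\[
\sum_K(|K|-1)x_K=n-1,\qquad \sum_{K:\,K\cap U\ne\emptyset}(|K\cap U|-1)x_K\le|U|-1\quad(\emptyset\ne U\subseteq P).
\]
In a graph, $\St(K)$ is replaced by the least weight of a tree containing $K$. The constraints depend only on the terminal set. Any spanning tree of the terminals is feasible, so $\HYP\le\mst(P)$. An example of Skutella shows that $\gamma\ge8/7$; see \cite{KPT}.

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Scale so that $\sep(P)=1$, and let $x$ be an optimal solution for $P$. Apply Theorem~\ref{thm:structure} with $\beta=1/16$ to every $K\subseteq P$ with $|K|\ge2$, and call the resulting weights $W_i(K)$. Multiply its inequality by $x_K$ and sum over $K$. By the equality constraint, some $i$ satisfies
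\[
\sum_Kx_KW_i(K)\le\HYP(P)-(1-\beta)\theta_i(n-1).
\]

Let $H$ be the union of all the gadgets obtained for this $i$, with only the terminals shared. Each $K$ is connected in $H$ at weight at most $W_i(K)$. Hence the left side above is at least $\HYP(H)$.

The soundness argument of Section~\ref{sec:reduction}, with $\St$ in place of $s$, gives $\St(P)\le\OPT(H)+\theta_i(n-1)$. Also $\OPT(H)\le\gamma\HYP(H)$. Since $\gamma\ge8/7$, we have $\gamma(1-\beta)-1\ge(\gamma-1)/2$. Therefore
\[
\St(P)\le\gamma\HYP(P)-\tfrac12(\gamma-1)\theta_i(n-1).
\]
Finally, $n-1\ge\mst(P)/\rho\ge\HYP(P)/\rho$. The theorem follows with $\delta_p=\frac12\min_i\theta_i$.
\end{proof}

\end{document}
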